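\documentclass[a4paper,leqno,oneside]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\ab}{\mathrm{ab}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
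\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title[On Ishii's theorem for once-punctured CM elliptic curves]{A short proof of Ishii's theorem on the pro-$p$ outer Galois representations of once-punctured CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii determined the kernel of the pro-$p$ outer Galois representation of a once-punctured CM elliptic curve, assuming an analogue of the Deligne-Ihara conjecture and two arithmetic conditions on $p$. We give a short proof of this theorem. The conjecture yields a homomorphism from the relevant Galois group to a ring of noncommutative power series. Its injectivity can be tested on the abelianization, where it follows by counting the rank of an Iwasawa module. The argument also shows that the two arithmetic conditions may be weakened to a pseudo-nullity condition.
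\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be an imaginary quadratic field of class number one, and $E$ an elliptic curve over $K$ with complex multiplication by $O_{K}$, defined over $K$. Removing the origin from $E$ gives a hyperbolic curve $X$. For a prime $p$, let $\Pi$ be the maximal pro-$p$ quotient of the geometric fundamental group of $X$. Conjugation in the arithmetic fundamental group defines the \emph{pro-$p$ outer Galois representation}
\[
\rho_{X,p} \colon G_{K} \to \Out(\Pi).
\]
The subject of this paper is the field cut out by $\rho_{X,p}$.

The problem goes back to Anderson and Ihara \cite{AI}, who considered $\mathbb{P}^{1}_{\Q} \setminus \{0,1,\infty\}$ in place of $X$. They asked whether the resulting field is the whole maximal pro-$p$ extension of $\Q(\mu_{p})$ unramified outside $p$. For odd regular $p$, Sharifi \cite{Sh} deduced a positive answer from the Deligne-Ihara conjecture, which asserts the freeness of a graded Lie algebra attached to the representation. That conjecture is known by the work of Hain-Matsumoto \cite{HM} and Brown \cite{Br}.

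Ishii \cite[Theorem 2.14]{Is1} proved the following counterpart in genus one. Write $K(p^{n})$ for the ray class field of $K$ modulo $p^{n}$, $K(p^{\infty})$ for the union of these fields, and $\Omega$ for the maximal pro-$p$ extension of $K(p)$ unramified outside $p$.

\begin{mainthm}[=Theorem \ref{thm:main}]\label{thm:A}
Let $p \geq 5$ be a prime that splits in $K$. Suppose that
\begin{enumerate}
\item $K(p)$ has class number prime to $p$,
\item $K(p^{2})$ has exactly two primes above $p$, and
\item Ishii's analogue of the Deligne-Ihara conjecture (Hypothesis \ref{hyp:DI}) is true for $(X,p)$.
\end{enumerate}
Then the fixed field of $\Ker(\rho_{X,p})$ is $K(E[p]) \cdot \Omega$.
\end{mainthm}

Our purpose is to give a simpler proof of Theorem \ref{thm:A}. The only earlier proof we know is that of \cite{Is1}. It follows Sharifi's method, and constructs generators of
\[
N \coloneqq \Gal(\Omega/K(p^{\infty}))
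\]
lying in prescribed steps of the weight filtration. This requires two-variable filtrations on $\Pi$, on its automorphism group and on $G_{K}$. It also requires Nakamura's explicit formula for the Galois action on the metabelian quotient of $\Pi$, the nonvanishing of the elliptic Soul\'e characters, and Wintenberger's structure theorem for local Iwasawa modules.

We use none of these, and we construct no generators of $N$. Instead we construct a homomorphism \emph{out of} $N$. There are three steps.
\begin{itemize}
\item Assumption (3) gives a homomorphism $\theta$ from $N$ to the units of a ring of noncommutative power series over $\Qp$. It kills the image of $\Ker(\rho_{X,p})$, so it is enough to prove that $\theta$ is injective.
\item Any such homomorphism is injective as soon as its linear part is injective on $N^{\ab}$.
\item Assumptions (1) and (2) imply that $N^{\ab}$ is a torsion-free Iwasawa module of rank $[K(p):K]$. The image of the linear part has at least this rank, because a nonzero power series in two variables cannot vanish on a product of two infinite sets. Hence the linear part is injective.
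\end{itemize}

Since (1) and (2) enter only through the torsion-freeness of $N^{\ab}$, the proof gives more.

\begin{mainthm}[=Theorem \ref{thm:app}]\label{thm:B}
Theorem \ref{thm:A} remains true if \textup{(1)} and \textup{(2)} are replaced by the assumption that $\varprojlim_{n} \Cl(K(p^{n})) \otimes \Zp$ is pseudo-null over $\Zp[[\Gal(K(p^{\infty})/K(p))]]$.
\end{mainthm}

This module is zero under (1) and (2), by Lemma \ref{lmm:tower}. A form of Greenberg's conjecture predicts that it is always pseudo-null, cf.\ the introduction of \cite{BCG}.

\begin{remark}\label{rmk:intro}
(1) Ishii has recently announced that assumption (3) fails unless $K$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, and still expects it to hold for these two fields \cite[\S 1.2]{Is2}. The interest of both theorems therefore lies in these two cases. Our proof treats all $K$ alike and does not use the announcement.

(2) The generators constructed in \cite{Is1} also show that the integral graded Lie algebra is free under the assumptions of Theorem \ref{thm:A}. We do not recover this by-product.

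(3) The tools we use are classical. The second step adapts Magnus's embedding of a free group, in the spirit of Stallings's theorem \cite{St} and of Kawazumi's generalized Magnus expansions \cite{Ka}. Passing to unipotent completions and splitting their weight filtrations is a standard technique in this subject, see Deligne \cite{De} and Hain-Matsumoto \cite{HM}; it is applied to $X$ in \cite{Is2}. The study of $N^{\ab}$ through a presentation of the Galois group follows Nguyen Quang Do \cite{NQD}. Under (1) and (2), the torsion-freeness and the rank of $N^{\ab}$ are already contained in \cite[Proposition 4.4]{Is1}, with a different proof. Our contribution is to show that they suffice for the theorem.
\end{remark}

Section \ref{sec:prelim} states the hypothesis and reduces the theorem to a statement about $N$. Section \ref{sec:exp} proves the injectivity criterion, and Section \ref{sec:proof} proves Theorem \ref{thm:A}. The appendix, which is not needed for Theorem \ref{thm:A}, proves Theorem \ref{thm:B}. No result of \cite{Is1} or \cite{Is2} is used in the proofs.

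\section*{Notational conventions}

\subsection*{Indexes}
For $\bfm=(m_{1},m_{2}) \in \Z^{2}$ we put $|\bfm| \coloneqq m_{1}+m_{2}$. We write $w \coloneqq |O_{K}^{\times}| \in \{2,4,6\}$ and
\[
I \coloneqq \{ \bfm \in \Z_{\geq 1}^{2} \mid m_{1} \equiv m_{2} \bmod w, \ \bfm \neq (1,1) \}.
\]

\subsection*{Profinite Groups}
Subgroups are closed and homomorphisms are continuous. The descending central series of a profinite group $H$ is $H=H(1) \supset H(2) \supset \cdots$, and $H^{\ab} \coloneqq H/H(2)$. If $H$ is a pro-$p$ group, then $h^{i}(H) \coloneqq \dim_{\Fp} H^{i}(H,\Fp)$.

\subsection*{Number Fields}
All algebraic extensions of $\Q$ lie in a fixed algebraic closure $\bar{\Q}$, and $G_{K'} \coloneqq \Gal(\bar{\Q}/K')$. From now on, $p \geq 5$ is a prime with $(p)=\p\bar{\p}$ split in $K$. We put
\[
G \coloneqq \Gal(\Omega/K(p)), \quad N \coloneqq \Gal(\Omega/K(p^{\infty})), \quad A \coloneqq N^{\ab}, \quad d \coloneqq [K(p):K].
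\]
Since $\Omega/K$ is Galois, $G_{K}$ acts on $N$ by conjugation. The induced action on $A$ factors through the abelian group $\Gal(K(p^{\infty})/K)$.

\subsection*{Elliptic Curves with Complex Multiplication}(cf.\ \cite[Chapter II]{Si})
The primes $\p$ and $\bar{\p}$ identify $O_{K} \otimes \Zp$ with $\Zp \times \Zp$, and $O_{K}^{\times}$ with $\{ (\zeta,\zeta^{-1}) \mid \zeta^{w}=1 \}$. In particular, $w$ divides $p-1$ and $O_{K}^{\times}$ injects into $(O_{K}/p)^{\times}$. The action on the Tate module $T_{p}(E)=\Pi^{\ab}$ is given by a pair of characters $(\chi_{1},\chi_{2}) \colon G_{K} \to (\Zp^{\times})^{2}$. For every ideal $\mathfrak{c}$ dividing a power of $p$, it identifies the Galois group over $K$ of the ray class field $K(\mathfrak{c})$ with $(O_{K}/\mathfrak{c})^{\times}/\Img(O_{K}^{\times})$. Thus
\[
\Gal(K(p^{\infty})/K)=(\Zp^{\times})^{2}/O_{K}^{\times}=\Delta \times \Gamma, \qquad \Delta \coloneqq (\mu_{p-1} \times \mu_{p-1})/O_{K}^{\times}, \quad \Gamma \coloneqq (1+p\Zp)^{2}.
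\]
Here $|\Delta|=d$, and $\Gamma^{p^{n-1}}$ is the subgroup fixing $K(p^{n})$. Put $u \coloneqq 1+p$, $\gamma_{1} \coloneqq (u,1)$ and $\gamma_{2} \coloneqq (1,u)$. The Iwasawa algebra
\[
\Lambda \coloneqq \Zp[[\Gamma]]=\Zp[[S_{1},S_{2}]], \qquad S_{i}=\gamma_{i}-1,
\]
is a unique factorization domain. For $\bfm \in I$, the character $\chi^{\bfm} \coloneqq \chi_{1}^{m_{1}}\chi_{2}^{m_{2}}$ factors through $\Delta \times \Gamma$ and sends $\gamma_{i}$ to $u^{m_{i}}$.

\section{Preliminaries}\label{sec:prelim}

In this section we formulate assumption (3) and prove the easy inclusion in Theorem \ref{thm:A}.

\subsection{The graded Lie algebra}

The \emph{weight filtration} on $G_{K}$ is defined by
\[
F^{m}G_{K} \coloneqq \Ker\bigl( G_{K} \to \Out(\Pi/\Pi(m+1)) \bigr) \qquad (m \geq 1).
\]
Every term contains $\Ker(\rho_{X,p})$, and $F^{1}G_{K}=G_{K(E[p^{\infty}])}$. We recall two standard properties of this construction, cf.\ \cite[\S 1]{NT}. First, $[F^{j}G_{K},F^{k}G_{K}] \subset F^{j+k}G_{K}$. Secondly, $\mfg_{m} \coloneqq F^{m}G_{K}/F^{m+1}G_{K}$ is a finitely generated $\Zp$-module, being a subquotient of $\Hom(\Pi^{\ab},\Pi(m+1)/\Pi(m+2))$. Hence commutators make
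\[
L \coloneqq \bigoplus_{m \geq 1} L_{m}, \qquad L_{m} \coloneqq \mfg_{m} \otimes_{\Zp} \Qp,
\]
a graded Lie algebra, on which $G_{K}$ acts by conjugation. Assumption (3) is the following statement, proposed in \cite[Conjecture 2.3]{Is1}.

\begin{hypothesis}\label{hyp:DI}
The Lie algebra $L$ is free on a family $\{Y_{\bfm}\}_{\bfm \in I}$, where $Y_{\bfm} \in L_{|\bfm|}$ and $G_{K}$ acts on $Y_{\bfm}$ through $\chi^{\bfm}$.
\end{hypothesis}

\subsection{Main result}

Put $\Omega' \coloneqq K(E[p]) \cdot \Omega$. The next lemma corresponds to \cite[Lemmas 2.12 and 2.13]{Is1}. We include a proof, which rests on the same ideas.

\begin{lemma}\label{lmm:easy}
The representation $\rho_{X,p}$ is trivial on $G_{\Omega'}$. Restriction to $\Omega$ gives a surjection $F^{1}G_{K} \to N$ with kernel $G_{\Omega'}$.
\end{lemma}

\begin{proof}
The group $O_{K}^{\times}$ acts on $X$ by automorphisms defined over $K$, so its image in $\Out(\Pi)$ commutes with $\rho_{X,p}(G_{K})$. Each $\sigma \in G_{K(p)}$ acts on $E[p]$ as a unique unit $\epsilon(\sigma) \in O_{K}^{\times}$. Therefore $\rho'(\sigma) \coloneqq \epsilon(\sigma)^{-1}\rho_{X,p}(\sigma)$ defines a homomorphism
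\[
\rho' \colon G_{K(p)} \to \Ker\bigl(\Out(\Pi) \to \Aut(\Pi^{\ab}/p)\bigr),
\]
which agrees with $\rho_{X,p}$ on $\Ker(\epsilon)=G_{K(E[p])}$. Its target is a pro-$p$ group \cite[Proposition 5.5]{DDMS}.

A CM elliptic curve has potentially good reduction, so $E$ has good reduction over $K(E[p])$ at every prime not above $p$ \cite[Theorem 6, and Corollary 3 to Theorem 2]{ST}. By the specialization theorem for fundamental groups \cite[Expos\'e XIII]{SGA1}, the restriction of $\rho_{X,p}$ to $G_{K(E[p])}$ is unramified outside $p$. The image under $\rho'$ of an inertia group outside $p$ thus has order dividing $w$, and so is trivial. It follows that $\rho'$ is trivial on $G_{\Omega}$, which proves the first assertion.

The group $G_{K(p^{\infty})}$ acts on $T_{p}(E)$ through $O_{K}^{\times}$, hence through $\epsilon$. So $K(E[p^{\infty}])=K(E[p]) \cdot K(p^{\infty})$. This field has degree prime to $p$ over $K(p^{\infty})$, and therefore meets $\Omega$ in $K(p^{\infty})$. The second assertion follows.
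\end{proof}

Let $F^{m}N$ be the image of $F^{m}G_{K}$ in $N$. Since $G_{\Omega'} \subset \Ker(\rho_{X,p}) \subset F^{m}G_{K}$, we have $F^{1}N=N$ and $F^{m}N/F^{m+1}N=\mfg_{m}$, compatibly with commutators and with the action of $G_{K}$. Moreover,
\begin{equation}\label{eq:reduction}
\Ker(\rho_{X,p})/G_{\Omega'} \subset \bigcap_{m \geq 1} F^{m}N.
\end{equation}
We shall prove Theorem \ref{thm:A} in the following form.

\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}
\item $K(p)$ has class number prime to $p$,
\item $K(p^{2})$ has exactly two primes above $p$, and
\item Hypothesis \ref{hyp:DI} is true.
\end{enumerate}
Then $\bigcap_{m \geq 1} F^{m}N$ is trivial, and the fixed field of $\Ker(\rho_{X,p})$ is $K(E[p]) \cdot \Omega$.
\end{theorem}

\section{Expansions of pro-$p$ groups}\label{sec:exp}

This section is purely group-theoretic, and $I$ could be any set. Let
\[
R \coloneqq \Qp\langle\langle Y_{i} \mid i \in I \rangle\rangle
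\]
be the ring of all formal, possibly infinite, linear combinations of monomials in noncommuting variables $Y_{i}$. We give it the topology of coefficientwise $p$-adic convergence. Each coefficient of a product is a finite sum of products of coefficients, so $R$ is a Hausdorff topological ring.

\begin{definition}
An \emph{expansion} of a pro-$p$ group $H$ is a homomorphism $\theta \colon H \to R^{\times}$ of the form
\[
\theta(h)=1+\sum_{i \in I} \lambda_{i}(h)Y_{i}+(\text{terms of degree} \geq 2).
\]
Its \emph{linear part} is the homomorphism $\lambda=(\lambda_{i})_{i} \colon H^{\ab} \to \Qp^{I}$.
\end{definition}

In the following criterion, $H$ is not assumed to be free or finitely generated.

\begin{proposition}\label{prp:criterion}
An expansion whose linear part is injective is itself injective.
\end{proposition}

\begin{proof}
Each coefficient of $\theta$ is a continuous function $H \to \Qp$, so it extends to a continuous $\Zp$-linear map $\Zp[[H]] \to \Qp$. We obtain a continuous map $\theta \colon \Zp[[H]] \to R$, which is a ring homomorphism because $\Zp[H]$ is dense.

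Let $J_{k}$ be the closure of the $k$-th power of the augmentation ideal of $\Zp[[H]]$. We have $\bigcap_{k} J_{k}=0$, since the augmentation ideal of a finite $p$-group over $\Z/p^{n}$ is nilpotent. The elements of $\theta(J_{k})$ have no terms of degree less than $k$. For $k \geq 1$, consider
\[
(H^{\ab})^{\hat{\otimes} k} \xrightarrow{\ \alpha_{k}\ } J_{k}/J_{k+1} \xrightarrow{\ \theta_{k}\ } \Qp^{I^{k}}.
\]
Here $\theta_{k}$ records the coefficients of $\theta$ in degree $k$, and $\alpha_{k}(h_{1} \otimes \cdots \otimes h_{k}) \coloneqq (h_{1}-1) \cdots (h_{k}-1)$. The map $\alpha_{k}$ is well defined since $hh'-1 \equiv (h-1)+(h'-1) \bmod J_{2}$. It is surjective since its image is compact and dense. The composite is given by
\[
\theta_{k}\alpha_{k}(h_{1} \otimes \cdots \otimes h_{k})=\bigl( \lambda_{i_{1}}(h_{1}) \cdots \lambda_{i_{k}}(h_{k}) \bigr)_{(i_{1},\dots,i_{k}) \in I^{k}}.
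\]

We claim that $\theta_{k}\alpha_{k}$ is injective. For a finite subset $\Sigma \subset I$, let $B_{\Sigma}$ be the image of $H^{\ab}$ in $\Qp^{\Sigma}$. It is compact, so it has a finite $\Zp$-basis that is linearly independent over $\Qp$. Hence $B_{\Sigma}^{\otimes k}$ injects into $(\Qp^{\Sigma})^{\otimes k}=\Qp^{\Sigma^{k}}$. As $\lambda$ is injective and $H^{\ab}$ is compact, we have $H^{\ab}=\varprojlim_{\Sigma} B_{\Sigma}$. Completed tensor products commute with inverse limits \cite[\S 5.5]{RZ}, so $\theta_{k}\alpha_{k}$ is the inverse limit of the injections $B_{\Sigma}^{\otimes k} \to \Qp^{\Sigma^{k}}$. This proves the claim.

Since $\alpha_{k}$ is surjective, $\theta_{k}$ is injective for every $k$. If $\theta(h)=1$, then $h-1 \in J_{k}$ for all $k$ by induction, and so $h=1$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

We construct an expansion of $N$ in Section \ref{sec:construct}, using only assumption (3). We study $A$ in Section \ref{sec:module}, using only assumptions (1) and (2). The two are combined in Section \ref{sec:end}.

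\subsection{Construction of an expansion}\label{sec:construct}

We use the Malcev correspondence over $\Qp$, cf.\ \cite[\S 9]{De} and \cite[Appendix A]{HM}, in the following form. A finitely generated nilpotent pro-$p$ group $H$ is a $p$-adic Lie group with nilpotent Lie algebra $\Lie(H)$. The logarithm is a continuous map $\log \colon H \to \Lie(H)$, functorial in $H$, which carries the group law to the Baker-Campbell-Hausdorff (BCH) product. The functor $\Lie$ is exact, and for abelian $H$ the logarithm is the natural map $H \to H \otimes_{\Zp} \Qp$.

\begin{proposition}\label{prp:expansion}
Under Hypothesis \ref{hyp:DI}, there is an expansion $\theta \colon N \to R^{\times}$ with the following properties.
\begin{enumerate}
\item[(a)] $\theta$ is trivial on $\bigcap_{m \geq 1} F^{m}N$.
\item[(b)] For each $\bfm \in I$, the component $\lambda_{\bfm} \colon A \to \Qp$ of the linear part is nonzero, and $\lambda_{\bfm} \circ \sigma=\chi^{\bfm}(\sigma)\lambda_{\bfm}$ for all $\sigma \in G_{K}$.
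\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\tau \in G_{K}$ lifting $\gamma_{1}\gamma_{2}$. It multiplies each generator $Y_{\bfm}$ by $u^{|\bfm|}$, so it acts on $L_{k}$ as the scalar $u^{k}$.

The pro-$p$ group $N/F^{m+1}N$ is finitely generated and nilpotent. Its Lie algebra $\mfn_{m}$ is filtered by the subspaces $F^{k}\mfn_{m} \coloneqq \Lie(F^{k}N/F^{m+1}N)$, with graded pieces $L_{1},\dots,L_{m}$. The scalars $u^{k}$ are distinct, so $\tau$ is diagonalizable on $\mfn_{m}$. If $V_{k}$ is its eigenspace for $u^{k}$, then
\[
F^{k}\mfn_{m}=V_{k} \oplus F^{k+1}\mfn_{m} \quad \text{and} \quad [V_{j},V_{k}] \subset V_{j+k}.
\]
For $g \in F^{j}N$ and $h \in F^{k}N$, the BCH formula now gives $\log [g,h] \equiv [\log g,\log h] \bmod F^{j+k+1}\mfn_{m}$. Hence the projections $V_{k} \xrightarrow{\sim} L_{k}$ form a $\tau$-equivariant isomorphism of Lie algebras
\[
\mfn_{m} \xrightarrow{\ \sim\ } L\Big/\bigoplus_{k>m} L_{k}.
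\]
These isomorphisms are compatible as $m$ varies, because $\mfn_{m+1} \to \mfn_{m}$ commutes with $\tau$. In the limit, the logarithms give a continuous $\tau$-equivariant map
\[
\ell \colon N \to \prod_{k \geq 1} L_{k}
\]
which carries the group law to the BCH product. If $g \in F^{m}N$, then the components of $\ell(g)$ in $L_{k}$ vanish for $k<m$, and its component in $L_{m}$ is the class of $g$.

Since $L$ is free on the $Y_{\bfm}$, we may identify $\prod_{k} L_{k}$ with the space of Lie series in $R$. Then $\theta \coloneqq \exp \circ\, \ell$ is an expansion satisfying (a), and $\lambda_{\bfm}(g)$ is the coefficient of $Y_{\bfm}$ in $\ell(g)$.

To prove (b), put $m=|\bfm|$. On $F^{m}N$, the map $\lambda_{\bfm}$ takes the coefficient of $Y_{\bfm}$ in the class in $L_{m}$. These classes span $L_{m}$, so $\lambda_{\bfm} \neq 0$. The same description shows that, for $\sigma \in G_{K}$, the homomorphism
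\[
\delta \coloneqq \lambda_{\bfm} \circ \sigma-\chi^{\bfm}(\sigma)\lambda_{\bfm} \colon N \to \Qp
\]
vanishes on $F^{m}N$. The equivariance of $\ell$ gives $\lambda_{\bfm} \circ \tau=u^{m}\lambda_{\bfm}$. As $\sigma$ and $\tau$ commute on $A$, we also have $\delta \circ \tau=u^{m}\delta$. If $\delta$ were nonzero, it would induce a nonzero linear form on $L_{k}$ for some $k<m$. This is impossible, since $\tau$ acts on $L_{k}$ by $u^{k} \neq u^{m}$.
\end{proof}

\subsection{The Iwasawa module}\label{sec:module}

We first propagate assumptions (1) and (2) up the tower of ray class fields.

\begin{lemma}\label{lmm:tower}
Assume \textup{(1)} and \textup{(2)}. For every $n \geq 1$, the field $K(p^{n})$ has exactly two primes above $p$, and its class number is prime to $p$.
\end{lemma}

\begin{proof}
Let $D \subset \Delta \times \Gamma$ be the decomposition group of $\p$ or of $\bar{\p}$. By (2), it surjects onto $\Delta \times \Gamma/\Gamma^{p}$. Since $|\Delta|$ is prime to $p$, we have $D=(D \cap \Delta) \times (D \cap \Gamma)$, and Nakayama's lemma gives $D=\Delta \times \Gamma$. Thus every subextension of $K(p^{\infty})/K$ has one prime above $\p$ and one above $\bar{\p}$.

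It follows that each step of
\[
K(p) \subset K(p)K(\p^{n}) \subset K(p)K(\p^{n})K(\bar{\p}^{n})=K(p^{n})
\]
is a Galois $p$-extension in which at most one prime ramifies. In such an extension, if the class number of the base is prime to $p$, then so is that of the top, by a theorem of Iwasawa \cite[Theorem 10.4]{Wa}. We conclude by (1).
\end{proof}

We recall the following standard facts \cite[(8.3.18), \S 10.4 and \S 10.7]{NSW}. Let $K'$ be a number field containing $\mu_{p}$, with $r_{2}$ complex places and $s$ primes above $p$. Let $G'$ be the Galois group of its maximal pro-$p$ extension unramified outside $p$. Then $G'$ has cohomological dimension at most two, and
\begin{equation}\label{eq:ranks}
h^{2}(G')=s-1+\dim_{\Fp} \Cl(O_{K'}[1/p])/p, \qquad h^{1}(G')=h^{2}(G')+r_{2}+1.
\end{equation}
This applies to $K'=K(p^{n})$, for which $G'=\Gal(\Omega/K(p^{n}))$.

\begin{proposition}\label{prp:module}
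Assume \textup{(1)} and \textup{(2)}. Then $A$ is a finitely generated torsion-free $\Lambda$-module of rank $d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lmm:tower} and \eqref{eq:ranks}, we have $h^{2}(\Gal(\Omega/K(p^{n})))=1$ for all $n \geq 1$, and $h^{1}(G)=d+2$. The $i$-th term of a minimal free resolution of $\Zp$ over the local ring $\Zp[[G]]$ has rank $h^{i}(G)$. So this resolution has the form
\[
0 \to \Zp[[G]] \to \Zp[[G]]^{d+2} \to \Zp[[G]] \to \Zp \to 0.
\]
It is also a projective resolution over $\Zp[[N]]$. Taking $N$-coinvariants therefore gives a complex
\begin{equation}\label{eq:complex}
\Lambda \xrightarrow{\ 1 \mapsto v\ } \Lambda^{d+2} \xrightarrow{\ \partial\ } \Lambda
\end{equation}
computing the homology of $N$. That is, $\Coker(\partial)=\Zp$ and $\Ker(\partial)/\Lambda v=A$.

Let $\mfa \subset \Lambda$ be the ideal generated by the coordinates of $v$. The resolution shows that $H^{2}(G,M)=M/\mfa M$ for every finite $\Lambda$-module $M$. For $M=\Fp[\Gal(K(p^{n})/K(p))]$, Shapiro's lemma identifies this group with $H^{2}(\Gal(\Omega/K(p^{n})),\Fp)$, which is one-dimensional. Passing to the limit over $n$, we obtain
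\[
\Lambda/(p\Lambda+\mfa)=\Fp.
\]
The maximal ideal $(p,S_{1},S_{2})$ of $\Lambda$ cannot be generated by two elements. Hence $\mfa$ lies in no proper principal ideal. In other words, $v \neq 0$ and no prime element of $\Lambda$ divides all coordinates of $v$.

Suppose that $fx=gv$, where $x \in \Lambda^{d+2}$, $g \in \Lambda$ and $f$ is a prime element. Then $f$ divides $g$, so $x \in \Lambda v$. Thus $\Lambda^{d+2}/\Lambda v$ is torsion-free, and so is its submodule $A$. Both maps in \eqref{eq:complex} have rank one, so $A$ has rank $d$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta$ be the expansion of Proposition \ref{prp:expansion}, and $\lambda$ its linear part. By property (b), $B \coloneqq A/\Ker(\lambda)$ is a quotient of $A$ as a $\Lambda[\Delta]$-module. It is the direct sum of its eigenspaces $B^{\psi}$ for the $d$ characters $\psi \colon \Delta \to \Zp^{\times}$. We claim that no $B^{\psi}$ is a torsion $\Lambda$-module.

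Write $\psi(\zeta_{1},\zeta_{2})=\zeta_{1}^{a_{1}}\zeta_{2}^{a_{2}}$ with $a_{1},a_{2} \geq 2$. We have $a_{1} \equiv a_{2} \bmod w$, because $\psi$ is trivial on $O_{K}^{\times}$. So every
\[
\bfm \in (a_{1},a_{2})+(p-1)\Z_{\geq 0}^{2}
\]
belongs to $I$ and satisfies $\chi^{\bfm}|_{\Delta}=\psi$. For such $\bfm$, the nonzero map $\lambda_{\bfm}$ kills the other eigenspaces of $B$, and is therefore nonzero on $B^{\psi}$. Property (b) also gives
\[
\lambda_{\bfm}(fb)=f(u^{m_{1}}-1,u^{m_{2}}-1)\,\lambda_{\bfm}(b) \qquad (f \in \Lambda,\ b \in B).
\]
Hence any $f \in \Lambda$ annihilating $B^{\psi}$ vanishes at all of the points $(u^{m_{1}}-1,u^{m_{2}}-1)$. These points form a product of two infinite subsets of $p\Zp$. By the Weierstrass preparation theorem, a nonzero power series in one variable over $\Zp$ has only finitely many zeros in $p\Zp$. Applying this to each variable in turn, we find $f=0$. Since $B^{\psi}$ is finitely generated, the claim follows.

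Thus $B$ has rank at least $d$. By Proposition \ref{prp:module}, the module $A$ is torsion-free of rank $d$, so $\Ker(\lambda)=0$. By Proposition \ref{prp:criterion}, $\theta$ is injective. Property (a) now shows that $\bigcap_{m} F^{m}N$ is trivial, and \eqref{eq:reduction} gives $\Ker(\rho_{X,p})=G_{\Omega'}$.
\end{proof}

\appendix
\section{A weaker arithmetic assumption}

Let $\mathcal{X} \coloneqq \varprojlim_{n} \Cl(K(p^{n})) \otimes \Zp$, where the transition maps are the norms. Recall that a finitely generated $\Lambda$-module is \emph{pseudo-null} if its localizations at all prime ideals of height at most one vanish. For instance, a $\Lambda$-module that is finitely generated over $\Zp$ is pseudo-null.

\begin{theorem}\label{thm:app}
Suppose that $\mathcal{X}$ is pseudo-null and that Hypothesis \ref{hyp:DI} is true. Then the fixed field of $\Ker(\rho_{X,p})$ is $K(E[p]) \cdot \Omega$.
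\end{theorem}

\begin{proof}
Section \ref{sec:end} uses (1) and (2) only through the conclusion of Proposition \ref{prp:module}. So it suffices to show that $A$ is finitely generated and torsion-free of rank $d$. That pseudo-nullity implies torsion-freeness is known, cf.\ \cite{LN}, \cite{Mc} and \cite[\S 4]{BCG}. We give the argument in our setting.

Put $r \coloneqq h^{2}(G)$. By \eqref{eq:ranks}, the complex \eqref{eq:complex} is now replaced by
\[
\Lambda^{r} \xrightarrow{\ Q\ } \Lambda^{r+d+1} \xrightarrow{\ \partial\ } \Lambda, \qquad \Coker(\partial)=\Zp, \quad \Ker(\partial)/\Img(Q)=A.
\]
The cokernel of the transpose of the matrix $Q$ is the continuous cohomology group $C \coloneqq H^{2}(G,\Lambda)$. We first show that $C$ is pseudo-null.

Let $\chi_{\mathrm{cyc}}$ be the cyclotomic character. The ring automorphism $\gamma \mapsto \chi_{\mathrm{cyc}}(\gamma)\gamma$ of $\Lambda$ is an isomorphism of $G$-modules $\Lambda \to \Lambda(1)$. By Shapiro's lemma, $C$ is therefore isomorphic to
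\[
C' \coloneqq \varprojlim_{n} H^{2}\bigl(\Gal(\Omega/K(p^{n})),\Zp(1)\bigr),
\]
up to twisting the module structure by an automorphism of $\Lambda$. Such a twist preserves pseudo-nullity. Kummer theory and the description of the Brauer group by local invariants give exact sequences
\[
0 \to \Cl(O_{K(p^{n})}[1/p]) \otimes \Zp \to H^{2}\bigl(\Gal(\Omega/K(p^{n})),\Zp(1)\bigr) \to \bigoplus_{\mathfrak{P} \mid p} \Zp,
\]
compatible with norms and corestrictions, cf.\ \cite[\S 8.3 and \S 10.4]{NSW}.

The number $s$ of primes of $K(p^{\infty})$ above $p$ is finite. Indeed, $\p$ is totally ramified in $K(\p^{\infty})$, and its Frobenius element in $\Gal(K(\bar{\p}^{\infty})/K)=\Zp^{\times}/O_{K}^{\times}$ is the class of a generator of $\p$, which has infinite order. So the decomposition group of $\p$ is open in $\Delta \times \Gamma$, and the same holds for $\bar{\p}$. In the limit we obtain an exact sequence $\mathcal{X} \to C' \to \Zp^{s}$. Hence $C'$ and $C$ are pseudo-null.

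For every prime element $f \in \Lambda$, the localization of $C$ at $(f)$ vanishes, so some $r \times r$ minor of $Q$ is not divisible by $f$. Thus $Q$ is injective, and it remains injective modulo $f$. The first fact shows that $A$ has rank $(r+d+1)-r-1=d$. By the second, $fx=Qy$ implies $y \in f\Lambda^{r}$, and hence $x \in \Img(Q)$. So $\Coker(Q)$ is torsion-free, and so is its submodule $A$.
\end{proof}

\end{document}
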